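# Spiked singular vectors of signal-plus-noise matrices: arbitrary rank, two-sided covariance, and a transition at the third moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $X=A+SWT^*$, where $W$ has independent entries. We determine the singular subspaces of $X$ for signals $A$ of any rank and norm, assuming only finite variance. With four moments the error is $O(n^{-1/2})$. We also prove exact separation of singular values without any commutativity assumption. Finally, we identify a transition at noise tail exponent $3$. Above it, a simple spike is carried by one singular vector. Below it, in the basic rank-one model, every singular vector is asymptotically orthogonal to the signal, although the subspace formula remains true.

## 1. Previous results and what is new

Liu, Liu, Pan, Zhang and Zhang [1] study $X=A+\Sigma^{1/2}W$ with i.i.d. noise of finite fourth moment. They assume that $\|A\|$ is bounded and that the rank of $A$ and the number of spikes are $O(n^{1/3})$. Their main theorem gives the projectors onto the spiked left and right singular vectors, in any deterministic direction, up to $O_P(n^{-1/2})$. They leave two-sided covariance open.

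The strongest related results that I know are the following.

- **Bounded rank.** After [2], fluctuations were obtained in [3] and, for general $\Sigma$, in [4]. Both assume all moments.
- **Rank $o(n)$.** Shmalo [5], building on Huang [6], obtains outliers and operator-norm limits of compressed projectors. For independent entries and deterministic signal directions at this rank, he assumes white noise with a log-Sobolev inequality.
- **Full rank.** Resolvent estimates for diagonal covariances and higher moments are in [7]. Capitaine [8] treats exact separation and outlier eigenvectors for white noise. Exact separation when $AA^*$ and $\Sigma$ commute is in [9].
- **General noise.** Two-sided covariance without an additive signal is treated in [10]. The theory in [11, 12] compares general sums of small independent matrices with a free model.
- **Heavy tails.** The works [13, 14] concern the largest eigenvalue, whose transition is at the fourth moment.

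This paper proves the following.

1. Theorem 1 removes the restrictions of [1] on the rank and norm of $A$, allows two-sided covariance, and needs only two moments.
2. Theorem 2 gives exact separation and operator-norm limits for this model. For i.i.d. entries, four moments replace the log-Sobolev inequality of [5].
3. The Corollary shows that the explicit formulas of [1] keep their rate up to rank $O(\sqrt n)$ and remain valid for rank $o(n)$. The dependence of the error on the rank is optimal.
4. Theorems 3 and 4 locate the threshold for an *individual* spiked singular vector at the third moment. To my knowledge, neither side of this transition had been proved.

I do not treat fluctuations, nearly critical spikes, or tail exponent exactly $3$.

## 2. Statements

### The model

Let $X=A+SWT^*$, with deterministic $A\in\mathbb C^{p\times n}$, $S\in\mathbb C^{p\times p}$ and $T\in\mathbb C^{n\times n}$. The entries $w_{ij}=\xi_{ij}/\sqrt n$ of $W$ are independent, real or complex. Throughout,
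$$\mathbb E\xi_{ij}=0,\qquad \mathbb E|\xi_{ij}|^2=1,\qquad p\le Kn,\qquad \|S\|,\|T\|\le K .$$
Nothing is assumed about $A$. Unless stated otherwise, constants $c,C>0$ depend only on $K$ and on a fixed $\tau\in(0,1]$. Put
$$H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}=\mathcal A+\mathcal W,\qquad \mathcal A=\mathbb EH.$$
The singular values $\lambda_1\ge\lambda_2\ge\cdots$ of $X$ are eigenvalues of $H$. Their eigenvectors are $\psi_k=(\hat u_k,\hat v_k)/\sqrt2$, where $\hat u_k,\hat v_k$ are the left and right singular vectors. Thus for $\mathcal I\subset(0,\infty)$ the diagonal blocks of $2\cdot1_{\mathcal I}(H)$ are the left and right singular projectors.

Write $\langle Y\rangle=n^{-1}\operatorname{tr}Y$, $\Sigma_1=SS^*\oplus0$, $\Sigma_2=0\oplus TT^*$, and
$$\mathcal S[Y]=\langle\Sigma_2Y\rangle\Sigma_1+\langle\Sigma_1Y\rangle\Sigma_2 .$$

### The deterministic prediction

Choose any *reference model* $(A^0,S^0,T^0)$ with $\|S^0\|,\|T^0\|\le K$, and mark its quantities by a superscript $0$. Set
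$$r=\operatorname{rank}(A-A^0)+\operatorname{rank}(\Sigma_1-\Sigma_1^0)+\operatorname{rank}(\Sigma_2-\Sigma_2^0).$$
The model itself is always an admissible reference, and then $r=0$. Taking instead the model with its spikes deleted gives explicit formulas.

For $\operatorname{Im}z>0$, let $M^0(z)$ be the unique solution of
$$M^0=(\mathcal A^0-z-\mathcal S^0[M^0])^{-1},\qquad\operatorname{Im}M^0>0$$
(see Fact A below). Define
$$m_a(z)=\langle\Sigma_a^0M^0(z)\rangle,\qquad L(z)=\mathcal A-z-m_2(z)\Sigma_1-m_1(z)\Sigma_2 .$$
Both $M^0$ and $L^{-1}$ are holomorphic, have positive imaginary part, and are asymptotic to $-I/z$ at $i\infty$. They are therefore Stieltjes transforms of positive matrix-valued measures $V^0$ and $V$ of total mass $I$:
$$M^0(z)=\int\frac{V^0(dx)}{x-z},\qquad L(z)^{-1}=\int\frac{V(dx)}{x-z}.$$

The *bulk* is $\mathcal B=\operatorname{supp}V^0$. On $\mathbb R\setminus\mathcal B$, the function $L$ is analytic and Hermitian, and
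$$B(x):=-L'(x)=I+m_2'(x)\Sigma_1+m_1'(x)\Sigma_2\ge I.$$
An *outlier* is a point $\theta\notin\mathcal B$ with $\ker L(\theta)\ne0$. Its multiplicity is the dimension of this kernel. If the columns of $\Xi$ form an orthonormal basis of the kernel, then
$$V(\{\theta\})=\Pi_\theta:=\Xi\,(\Xi^*B(\theta)\Xi)^{-1}\Xi^*. \tag{1}$$
Indeed, the Schur complement of $L(z)$ on the kernel is $(\theta-z)\Xi^*B(\theta)\Xi+O(|z-\theta|^2)$. Off $\mathcal B$, the measure $V$ consists exactly of these atoms.

Let $\Lambda$ be the union of $\mathcal B$ and the outliers. A *window* is an interval $[a,b]$ of length at most $K$ whose endpoints have distance at least $\tau$ from $\Lambda$. An outlier $\theta\ge2\tau$ is *isolated* if $\operatorname{dist}(\theta,\Lambda\setminus\{\theta\})\ge2\tau$. Finally, put
$$\varepsilon^2=\max_{i,j}\mathbb E\big[|\xi_{ij}|^2\min(1,|\xi_{ij}|^2/n)\big],\qquad\delta=\varepsilon+\frac rn .$$
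Always $\varepsilon\ge cn^{-1/2}$. For i.i.d. entries with a fixed law, $\varepsilon\to0$. With bounded fourth moments, $\varepsilon=O(n^{-1/2})$.

### Results

**Theorem 1 (singular subspaces).** For deterministic unit vectors $u,v\in\mathbb C^{p+n}$ and $f\in C_c^9(\mathbb R)$,
$$\Big\|u^*\Big(f(H)-\int f\,dV\Big)v\Big\|_{L^2(\mathbb P)}\le C\delta\sum_{k=0}^9\|f^{(k)}\|_{L^1}.$$
For every window $\mathcal I$,
$$\big\|u^*\big(1_{\mathcal I}(H)-V(\mathcal I)\big)v\big\|_{L^2(\mathbb P)}\le C\delta .$$

Let $n_+$ count positive eigenvalues, and let $w_{\max}=\max|w_{ij}|$.

**Theorem 2 (exact separation).** Assume $\mathbb E|\xi_{ij}|^3\le K$.

(a) Suppose $r\le cn$ and $\operatorname{dist}(x,\Lambda)\ge\tau$. Outside an event of probability at most $Cn^{-2}$, the bound $w_{\max}\le c$ implies that $H-x$ is invertible and $n_+(H-x)=n_+(L(x))$.

Now suppose that $r=o(n)$ and $w_{\max}\to0$ in probability.

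(b) For a window $\mathcal I$ and a deterministic matrix $Q$ with $o(n)$ orthonormal columns, $\|Q^*(1_{\mathcal I}(H)-V(\mathcal I))Q\|\to0$ in probability.

(c) Let $\theta$ be an isolated outlier of multiplicity $m$, and let $k=n_+(L(\theta))$. With probability tending to one, the singular values in $[\theta-\tau,\theta+\tau]$ are exactly $\lambda_{k+1},\dots,\lambda_{k+m}$. Moreover $\max_{1\le j\le m}|\lambda_{k+j}-\theta|\to0$ in probability, and almost surely if $w_{\max}\to0$ almost surely. If $m=1$, then $\lambda_{k+1}-\theta=O_P(\delta)$.

For an infinite i.i.d. array with finite fourth moment, $w_{\max}\to0$ almost surely.

**Corollary (the model of [1]).** Let $T=I$, $\Sigma=SS^*$ and $R=AA^*+\Sigma$, with $\|R\|\le K^2$. Let $\gamma\ge\tau$ be an eigenvalue of $R$ at distance at least $\tau$ from the others, with eigenprojector $P$ of rank $m$. Put
$$R_0=R-\gamma P,\qquad\varphi(\omega)=\omega\big(1+\langle R_0(\omega-R_0)^{-1}\rangle\big),$$
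and assume $\varphi'(\gamma)\ge\tau$. For the reference $(0,R_0^{1/2},I)$ we have $r\le2\operatorname{rank}A+m$. After $\tau$ is decreased, $\theta=\sqrt{\varphi(\gamma)}$ is an isolated outlier of multiplicity $m$, with $n_+(L(\theta))=n_+(R-\gamma)$ and
$$2\Pi_\theta=\varphi'(\gamma)\begin{pmatrix}\gamma P/\theta^2&PA/\theta\\A^*P/\theta&A^*PA/\gamma\end{pmatrix}. \tag{2}$$

The lower right block is the right-vector formula of [1, Theorem 1], where $\varphi'(\gamma)$ is called $\eta_k$. The left-vector formula there is written through a root $\omega_k=\gamma-m\gamma^2/(n\varphi(\gamma))+O(m^2/n^2)$. Substituting this gives the upper left block up to $O(m/n)$.

Thus with four moments these formulas hold with error
$$O\big(n^{-1/2}+(\operatorname{rank}A+m)/n\big).$$
Section 6 shows that the second term cannot be improved.

In the next two theorems, the $\xi_{ij}$ are i.i.d. copies of a fixed real variable $\xi$ whose law has a density $\rho$ outside a bounded interval.

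**Theorem 3 (tail exponent above 3).** Suppose $\rho(t)=O(|t|^{-1-\alpha})$ with $\alpha>3$. Let $r=o(n)$, and let $\theta$ be an isolated outlier of multiplicity one, with unit kernel vector $\Xi$. Let $k_*$ maximize $|\Xi^*\psi_k|$ subject to $|\lambda_k-\theta|\le\tau$. Then, for all deterministic unit $u,v$,
$$\lambda_{k_*}-\theta\to0,\qquad u^*(\psi_{k_*}\psi_{k_*}^*-\Pi_\theta)v\to0\qquad\text{in probability.}$$

**Theorem 4 (tail exponent below 3).** Suppose $t^4\rho(t)\to\infty$ as $t\to+\infty$. Let $p=n$ and $X=\vartheta uv^*+W$, where $\vartheta>0$ is fixed, $u$ and $v$ are uniform on the real unit sphere, and $u,v,W$ are independent. Then
$$\max_k\big(|u^*\hat u_k|+|v^*\hat v_k|\big)\to0\qquad\text{in probability.}$$

**Example.** In the model of Theorem 4, take $\vartheta>1$ and standardized Student noise with $\nu>2$ degrees of freedom. Let $\mathcal I$ be a small window around $\vartheta+1/\vartheta$. The limits in probability are:

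| | $\sum_{\lambda_k\in\mathcal I}(u^*\hat u_k)^2$ | $\max_k(u^*\hat u_k)^2$ | $(u^*\hat u_1)^2$ |
|---|---|---|---|
| $2<\nu<3$ | $1-\vartheta^{-2}$ | $0$ | $0$ |
| $3<\nu<4$ | $1-\vartheta^{-2}$ | $1-\vartheta^{-2}$ | $0$ |
| $\nu>4$ | $1-\vartheta^{-2}$ | $1-\vartheta^{-2}$ | $1-\vartheta^{-2}$ |

In the middle column the maximum is over $\lambda_k\in\mathcal I$; in the first row it may be taken over all $k$. For $\nu<4$, the last column follows from $|u^*\hat u_1|\le\|X^*u\|/\lambda_1$ and $\lambda_1\ge w_{\max}-\vartheta\to\infty$.

As motivation only: tail exponent $\alpha<4$ creates about $n^{2-\alpha/2}$ spurious singular values near the spike, each coupled to it with strength $n^{-1/2}$. Their spacing equals this coupling at $\alpha=3$. Such resonance counting is familiar from Rosenzweig–Porter models [15].

## 3. Tools

Let $l_k$ be creation operators on full Fock space, so that $l_k^*l_j=1_{k=j}$. Given Hermitian matrices $\Gamma_k$, put $\ell=\sum\Gamma_k\otimes l_k$. Identifying a matrix $Y$ with $Y\otimes1$, we have $\ell^*Y\ell=\sum\Gamma_kY\Gamma_k$. We use two published results.

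**Fact A** ([16, Theorem 2.1], [17]). If $\operatorname{Im}Z>0$, the equation $M=(-Z-\sum\Gamma_kM\Gamma_k)^{-1}$ has exactly one solution with $\operatorname{Im}M>0$. It is the vacuum expectation of $(\ell+\ell^*-Z)^{-1}$.

This applies to $\mathcal S$, because $\mathcal S[Y]=\mathbb E\mathcal WY\mathcal W$ for standard complex Gaussian noise.

**Fact B** ([11, Theorem 2.10] and [12, Theorem 2.6]). Let $Y=Y_0+\sum Z_k$ be a $d\times d$ Hermitian matrix, where $Y_0$ is deterministic and the $Z_k$ are independent, centered and Hermitian, with $\|Z_k\|\le \mathsf r$. Put $\sigma^2=\|\mathbb E(Y-Y_0)^2\|$, and let $\mathsf v^2$ be the norm of the covariance matrix of the entries of $Y$. Choose $\Gamma_k$ so that $\sum g_k\Gamma_k$, with independent standard Gaussian $g_k$, has the same covariance as $Y$. For $t\ge0$, with probability at least $1-2de^{-t}$, every eigenvalue of $Y$ is within
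$$C\big(\sqrt{\mathsf v\sigma}(\log d)^{3/4}+\mathsf v\sqrt t+\mathsf r^{1/3}\sigma^{2/3}t^{2/3}+\mathsf rt\big)$$
of the spectrum of $Y_0+\ell+\ell^*$. Here $C$ is universal.

For a position $e=(i,j)$, set
$$s_i=(S\mathbf e_i,0),\quad t_j=(0,T\mathbf e_j),\quad U_e=[s_i\ \,t_j],\quad\Delta_e=w_es_it_j^*+\bar w_et_js_i^*.$$
Then $\mathcal W=\sum_e\Delta_e$, and for every vector $y$,
$$\sum_e\|U_e^*y\|^2\le Cn\|y\|^2. \tag{3}$$

**Lemma 1.** If the $w_e$ are independent and centered, with $|n\mathbb E|w_e|^2-1|\le\beta\le1$, then
$$\|\mathbb E\mathcal WY\mathcal W-\mathcal S[Y]\|\le C(\beta+n^{-1/2})\|Y\|.$$

*Proof.* In $\sum_e\mathbb E\Delta_eY\Delta_e$, the terms containing $\mathbb E|w_e|^2$ sum to $\mathcal S[Y]+O(\beta\|Y\|)$. The terms containing $\mathbb Ew_e^2$ form the block $SY_1T^*$, where $(Y_1)_{ij}=(\mathbb Ew_e^2)\,t_j^*Ys_i$. We have $\|Y_1\|_{\rm HS}\le C\|Y\|_{\rm HS}/n\le Cn^{-1/2}\|Y\|$. The terms containing $\mathbb E\bar w_e^2$ are bounded in the same way. ∎

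The next lemma uses the shift of spectral parameter from [17].

**Lemma 2.** Let $\eta=\operatorname{Im}z>0$. For $k=1,2$, suppose that $\operatorname{Im}M_k>0$, $\|M_k\|\le1/\eta$ and $M_k=(\mathcal A-z-D_k-\mathcal S[M_k])^{-1}$. Then
$$\|M_1-M_2\|\le4\eta^{-2}(\|D_1\|+\|D_2\|).$$

*Proof.* This is trivial if $\|D_1\|+\|D_2\|\ge\eta/2$. Otherwise $Z_k=z+D_k-\mathcal A$ has imaginary part at least $\eta/2$. Apply Fact A and the resolvent identity. ∎

We also need the rank-two update formulas. Let $\mathsf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, let $h$ be real, and let $U$ have two columns. Suppose that adding $hU\mathsf JU^*$ to a Hermitian matrix changes its resolvent from $G$ to $\widetilde G$. With $F=U^*GU$ and $\widetilde F=U^*\widetilde GU$, the resolvent identity gives
$$\widetilde G-G=-h\,GU\mathsf J(I+hF\mathsf J)^{-1}U^*G, \tag{4}$$
$$I-h\widetilde F\mathsf J=(I+hF\mathsf J)^{-1}=\frac1{d(h)}\begin{pmatrix}1+hF_{21}&-hF_{11}\\-hF_{22}&1+hF_{12}\end{pmatrix}, \tag{5}$$
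where $d(h)=(1+hF_{12})(1+hF_{21})-h^2F_{11}F_{22}$.

## 4. Proof of Theorem 1

Let $G=(H-z)^{-1}$, with $\eta=\operatorname{Im}z\in(0,1]$. We first prove
$$\|u^*(G-L(z)^{-1})v\|_{L^2}\le C\delta\eta^{-8}. \tag{6}$$
Let $G^e$ be the resolvent with $w_e$ set to zero, and put $a_e=\|U_e^*G^ev\|$. Both are independent of $w_e$. Using $G-G^e=-G\Delta_eG^e$, we have
$$\|\Delta_eG^ev\|\le C|w_e|a_e,\qquad\|(G-G^e)v\|\le\frac C\eta|w_e|a_e,\qquad\|G-G^e\|\le\frac C{\eta^2}\min(1,|w_e|). \tag{7}$$

**Step 1: two sums.** Define
$$\phi_e(Y)=|u^*Ys_i|\,|t_j^*Yv|+|u^*Yt_j|\,|s_i^*Yv|.$$
The double sum over $i,j$ factorizes, so $\sum_e\phi_e(G)^2\le C\eta^{-4}$.

The event $|w_e|\le2/\sqrt n$ has probability at least $3/4$ and is independent of $G^e$. On this event, the identity $G^e=G+G^e\Delta_eG$ and (7) give
$$a_e\le C\eta^{-1}\|U_e^*Gv\|,\qquad\phi_e(G^e)\le\phi_e(G)+C\eta^{-2}n^{-1/2}a_e .$$
Take expectations on the event and use (3). This yields
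$$\sum_e\mathbb Ea_e^2\le Cn\eta^{-4},\qquad\sum_e\mathbb E\phi_e(G^e)^2\le C\eta^{-8}. \tag{8}$$

**Step 2: variance.** By (7),
$$|u^*(G-G^e)v|\le|w_e|\phi_e(G^e)+C\eta^{-2}|w_e|\min(1,|w_e|)\,a_e .$$
Since $\mathbb E|w_e|^2\min(1,|w_e|^2)\le\varepsilon^2/n$, the Efron–Stein inequality and (8) give
$$\operatorname{Var}(u^*Gv)\le\sum_e\mathbb E|u^*(G-G^e)v|^2\le C\varepsilon^2\eta^{-8}. \tag{9}$$
By the triangle inequality in $L^2$, the same variance bound holds for $\langle\Sigma_1G\rangle=n^{-1}\sum_is_i^*Gs_i$ and for $\langle\Sigma_2G\rangle$.

**Step 3: mean.** Because $\mathbb E\Delta_eG^e=0$,
$$\mathbb E\Delta_eG=-\mathbb E\Delta_eG^e\Delta_eG^e-\mathbb E\Delta_e(G-G^e)\Delta_eG^e. \tag{10}$$
Cauchy–Schwarz gives $\mathbb E|w_e|^2\min(1,|w_e|)\le\varepsilon/n$. Tested against $u$ and $v$, the last term of (10) is therefore at most
$$C\eta^{-2}(\varepsilon/n)\,\|U_e^*u\|\,\mathbb Ea_e. \tag{11}$$

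In the first term on the right of (10), replace $\Delta_e$ by a copy $\Delta_e'$ independent of $W$. This does not change the expectation. Then replace both factors $G^e$ by $G$. By (7),
$$|u^*(\Delta_e'G\Delta_e'G-\Delta_e'G^e\Delta_e'G^e)v|\le C\eta^{-2}|w_e'|^2|w_e|\,\|U_e^*u\|\,a_e,$$
and the expectation of this is again bounded by (11).

Sum over $e$, using Cauchy–Schwarz, (3) and (8). Apply Lemma 1 to the expectation over the copies. We obtain
$$\|\mathbb E(\mathcal WG+\mathcal S[G]G)\|\le C\varepsilon\eta^{-4}.$$
By Step 2, replacing $\mathcal S[G]$ by $\mathcal S[\mathbb EG]$ costs at most $C\varepsilon\eta^{-5}$. Put $M_1=(\mathcal A-z-\mathcal S[\mathbb EG])^{-1}$, whose norm is at most $1/\eta$. Then
$$\|\mathbb EG-M_1\|=\|M_1\,\mathbb E(\mathcal WG+\mathcal S[\mathbb EG]G)\|\le C\varepsilon\eta^{-6}. \tag{12}$$

**Step 4: stability.** The matrix $M_1$ satisfies the hypotheses of Lemma 2 with $D_1=\mathcal S[\mathbb EG-M_1]$. Put $M_2=L(z)^{-1}$. The matrices $\Sigma_aM_2-\Sigma_a^0M^0$ have rank at most $3r$ and norm at most $C/\eta$. Hence
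$$|\langle\Sigma_aM_2\rangle-m_a|\le Cr/(n\eta).$$
So $M_2$ satisfies the hypotheses with $\|D_2\|\le Cr/(n\eta)$. Lemma 2, (9) and (12) now give (6).

**Step 5: functions of $H$.** Let $\chi$ be smooth, supported in $[-1,1]$, and equal to $1$ near $0$. The extension $\tilde f(x+iy)=\chi(y)\sum_{k\le8}f^{(k)}(x)(iy)^k/k!$ satisfies
$$|\bar\partial\tilde f|\le C|y|^8\sum_{k\le9}|f^{(k)}(x)|,\qquad f(t)=\frac1\pi\int\frac{\bar\partial\tilde f(z)}{t-z}\,dx\,dy.$$
Integrating (6), and its adjoint for $y<0$, proves the first claim.

For a window $\mathcal I$, choose a mollification $f$ of $1_{\mathcal I}$ and a smooth $g\ge|1_{\mathcal I}-f|$ supported within $\tau/2$ of the endpoints. Their Sobolev norms can be taken to be at most $C$. Then $\int f\,dV=V(\mathcal I)$, $\int g\,dV=0$, and
$$|u^*(1_{\mathcal I}-f)(H)v|\le\tfrac12\big(u^*g(H)u+v^*g(H)v\big).$$
Apply the first claim to $f$ and $g$. ∎

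## 5. Proof of Theorem 2

We prove part (a) in a stronger form. The interpolation follows the band rigidity argument of [18], and the factorization is in the spirit of Lehner [19].

**Proposition.** Assume $\mathbb E|\xi_{ij}|^3\le K$ and $\operatorname{dist}(x,\mathcal B)\ge\tau$. Let $N$ be a deterministic Hermitian matrix such that $L=L(x)+N$ satisfies $\|L^{-1}\|\le1/\tau$, and suppose $r'=r+\operatorname{rank}N\le cn$. Outside an event of probability at most $Cn^{-2}$, the bound $w_{\max}\le c$ implies that $\|\mathcal W\|\le C$ and that $H-x+N$ is invertible with the same inertia as $L$.

*Proof.* We may assume that $n$ is large.

*Deterministic identities.* Put $M=L^{-1}$ and $B=B(x)$. We have $\|M^0(x)\|\le1/\tau$ and $I\le B\le CI$. Differentiating the reference equation gives $m_a'=\langle\Sigma_a^0M^0B^0M^0\rangle$, where $B^0=I+m_2'\Sigma_1^0+m_1'\Sigma_2^0$. Each of $M,B,\Sigma_a$ differs from its reference counterpart by a bounded matrix of rank $O(r')$. Therefore, in operator norm,
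$$L+\mathcal S[M]=\mathcal A-x+N+O(r'/n),\qquad\mathcal S[MBM]=B-I+O(r'/n). \tag{13}$$

*Truncation.* Let $w_e'$ be the centered version of $w_e1\{|w_e|\le n^{-1/12}\}$, and build $\mathcal W'$ from these entries. An entry exceeds $n^{-1/12}$ with probability at most $Kn^{-5/4}$. Outside an event of probability $Cn^{-2}$, no row or column contains twelve such entries. Each subtracted mean is at most $Kn^{-4/3}$ in modulus. Hence
$$\|\mathcal W-\mathcal W'\|\le C(w_{\max}+n^{-1/3}). \tag{14}$$
Also $n\mathbb E|w_e'|^2=1+O(n^{-5/12})$. By Lemma 1, the map $\mathcal S'[Y]=\mathbb E\mathcal W'Y\mathcal W'$ differs from $\mathcal S$ by $O(n^{-1/3})$.

For $\mathcal W'$, the parameters of Fact B satisfy $\sigma\le C$, $\mathsf r\le Cn^{-1/12}$ and $\mathsf v\le Cn^{-1/2}$. The last bound holds because $\mathbb E|\operatorname{tr}Y\mathcal W'|^2\le C\|Y\|_{\rm HS}^2/n$. Thus Fact B has error $o(1)$ with probability $1-Cn^{-2}$. In particular $\|\mathcal W'\|\le C$ with this probability.

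*The free model.* Let $\ell$ be the Fock space operator associated with $\mathcal W'$, so that $\ell^*Y\ell=\mathcal S'[Y]$. Consider the positive map $\Phi(Y)=\mathcal S'[MYM]$. If $c$ is small, (13) gives
$$\Phi(B)\le B-\tfrac12I\le(1-c_1)B.$$
Hence $\|(M\ell)^k\|^2=\|\Phi^k(I)\|\le C(1-c_1)^k$. By the Neumann series, $\|(1+tM\ell)^{-1}\|\le C$ for $t\in[0,1]$. Now
$$L+t^2\mathcal S'[M]+t(\ell+\ell^*)=(1+tM\ell)^*L(1+tM\ell).$$
So the left side has no spectrum in $[-4c_2,4c_2]$, where $c_2>0$ depends only on $K$ and $\tau$.

*Interpolation.* Put $Y_t=L+t^2\mathcal S'[M]+t\mathcal W'$. When $\|\mathcal W'\|\le C$, this is Lipschitz in $t$ with bounded constant. Apply Fact B on a sufficiently fine fixed grid of values of $t$. With probability $1-Cn^{-2}$, no $Y_t$ with $t\in[0,1]$ has spectrum in $[-2c_2,2c_2]$. Then $Y_1$ has the inertia of $Y_0=L$. Finally, (13) and (14) give $\|Y_1-(H-x+N)\|\le c_2$ if $c$ is small. ∎

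**Part (a).** Take $N=0$. The Stieltjes representation gives $\|L(x)^{-1}\|\le1/\tau$.

**Part (b).** Let $\mathcal I=[a,b]$. Apply (a) at $a\pm\tau/2$ and $b\pm\tau/2$. With probability tending to one, $H$ has no eigenvalue within $\tau/2$ of $a$ or $b$.

Take $|x-a|<\tau/2$. Put $M=L(x)^{-1}$, $F=Q^*MQ$ and $\widehat F=Q^*(H-x)^{-1}Q$. Fix $\beta_0\in(0,1)$, and choose $\beta\in[\beta_0/2,\beta_0]$ so that both matrices $Y=F\pm\beta$ are invertible. For $N=-QY^{-1}Q^*$,
$$(L(x)+N)^{-1}=M+MQ(Y-F)^{-1}Q^*M$$
has norm at most $C/\beta_0$. So the Proposition applies to this $N$, with a smaller $\tau$.

For invertible Hermitian $Z$, the two Schur complements of $\left(\begin{smallmatrix}Z&Q\\Q^*&Y\end{smallmatrix}\right)$ give
$$n_+(Y)+n_+(Z+N)=n_+(Z)+n_+(Y-Q^*Z^{-1}Q).$$
Use this with $Z=H-x$ and with $Z=L(x)$. It follows that $n_+(Y-\widehat F)=n_+(Y-F)$ for both signs. Hence $\|\widehat F-F\|\le\beta_0$ with probability tending to one.

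Consequently, the function $\Psi(\zeta)=Q^*\big((H-a-\zeta)^{-1}-L(a+\zeta)^{-1}\big)Q$ tends to zero in norm, in probability, at each point of $(-\tau/2,\tau/2)$. With probability tending to one, it is analytic and locally uniformly bounded on the union of this interval with $\mathbb C\setminus\mathbb R$.

Every subsequence has a further subsequence along which, almost surely, these bounds hold eventually and convergence holds at all rational points of the interval. Vitali's theorem, applied to $y_n^*\Psi y_n'$ for arbitrary unit vectors, then gives locally uniform convergence in norm. Integrate the resolvents over the circle with diameter $[a,b]$, on which both are bounded by $2/\tau$. This proves (b).

**Part (c).** The eigenvalues of $L(x)$ decrease strictly in $x$. Thus $n_+(L(\theta+s))=k$ and $n_+(L(\theta-s))=k+m$ for $0<s<2\tau$. Part (a) at $\theta\pm s$, for each fixed $s$, gives the labels and the convergence. Borel–Cantelli gives the almost sure version.

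Let $m=1$. Choose a smooth $f$ supported within $3\tau/2$ of $\theta$, with $f(t)=t-\theta$ for $|t-\theta|\le\tau$. With probability tending to one,
$$(\lambda_{k+1}-\theta)\,|\Xi^*\psi_{k+1}|^2=\Xi^*f(H)\Xi.$$
By Theorem 1, the right side is $O_P(\delta)$ and $|\Xi^*\psi_{k+1}|^2=\Xi^*\Pi_\theta\Xi+O_P(\delta)$. Here $\Xi^*\Pi_\theta\Xi\ge c$ by (1), and $\delta\to0$ because $\varepsilon^2\le K/\sqrt n$. This gives the rate. ∎

**Remark.** For $m=1$, this last argument uses (a) only at $\theta\pm\tau$ and $\theta\pm3\tau/2$. Its conclusion therefore also holds if $w_{\max}\le c$ for a sufficiently small fixed $c$.

## 6. Proof of the Corollary, and optimality in the rank

Direct differentiation gives
$$\varphi(\gamma)=\gamma\varphi'(\gamma)+\gamma^2\langle R_0(\gamma-R_0)^{-2}\rangle\ge\gamma\varphi'(\gamma)\ge\tau^2.$$
The function $\varphi$ is analytic and bounded on $|\omega-\gamma|\le\tau/2$. So on a disc $|z-\theta|<c$, the equation $\varphi(\omega)=z^2$ has an injective analytic solution $\omega(z)$. It is real on the real axis and satisfies $\omega(\theta)=\gamma$ and $|\omega-\gamma|\le\tau/2$.

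The reference equations are
$$m_2=-\frac1{z+m_1},\qquad m_1=-\langle R_0(z+m_2R_0)^{-1}\rangle.$$
They are solved by $m_2=-z/\omega$ and $m_1=\omega/z-z$. For this solution,
$$m_2'(\theta)=\gamma^{-2}\big(2\varphi(\gamma)/\varphi'(\gamma)-\gamma\big)>0.$$
Hence $\operatorname{Im}m_2>0$, and then $\operatorname{Im}m_1\ge0$, just above $\theta$. By Fact A and analytic continuation, this is the true solution on the upper half of the disc. Thus $M^0$ extends analytically and is Hermitian on the diameter, which therefore misses $\mathcal B$.

On the disc,
$$L(z)=\begin{pmatrix}m_2(\omega-\Sigma)&A\\A^*&m_2^{-1}I\end{pmatrix},$$
and the Schur complement of the lower right block is $m_2(\omega-R)$. So $\theta$ is the only outlier in the disc. It has multiplicity $m$, and $n_+(L(\theta))=n_+(R-\gamma)$ because $m_2(\theta)<0$.

The upper left block of $L^{-1}$ is $(\omega/z)(R-\omega)^{-1}$. Since $\omega'(\theta)=2\theta/\varphi'(\gamma)$, the upper left block of $\Pi_\theta$ is $\gamma\varphi'(\gamma)P/(2\theta^2)$. The kernel of $L(\theta)$ consists of the vectors $(y,\theta A^*y/\gamma)$ with $Py=y$. This determines the other blocks and proves (2). ∎

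**Optimality.** Take $p=n$, Gaussian noise, $\Sigma=I$ and $A=2P$, where $P$ is a projector of rank $m=o(n)$. By Theorem 2(c), the empirical right projector has trace $m$ with probability tending to one. The prediction $\varphi'(5)A^*PA/5$ has trace $(3/4+o(1))m$. Some diagonal entry therefore has expected absolute error at least $m/(5n)$ for large $n$. So the term $r/n$ in Theorem 1 is necessary, and in this example the $L^2$ rate $n^{-1/2}$ fails for (2) when $m\gg\sqrt n$.

## 7. Proof of Theorem 3

We insert the large entries one at a time, as in the heuristics of [13], and control each step by a fractional moment, as in [20]. Constants may now depend on the law of $\xi$. Put $\eta=n^{-1/2}$.

**Step 1: a coupling.** Fix a small $b>0$. Let $w=\xi/\sqrt n$ and $\pi_n=\mathbb P(|w|>b)=O(n^{-\alpha/2})$. Let $W^\circ$ have i.i.d. entries distributed as $w$ conditioned on $|w|\le b$.

Independently, choose $\kappa\sim\operatorname{Bin}(pn,\pi_n)$, and then positions $e_1,\dots,e_\kappa$ uniformly without replacement. Replace the entries at these positions successively by independent samples of $w$ conditioned on $|w|>b$. The final matrix has the law of $W$. If $\pi_n=0$, there are no replacements and Step 3 is vacuous.

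**Step 2: the starting matrix.** The entries of $W^\circ$ have mean $O(n^{-3/2})$ and variance $(1+o(1))/n$. Centering and rescaling them gives a matrix that satisfies the moment assumptions of Theorem 2, with $w_{\max}\le2b$. By the norm bound in the Proposition, this normalization changes the Hermitian matrix $H^\circ$ built from $W^\circ$ by $o_P(1)$ in norm.

Apply Theorem 1 and the Remark after the proof of Theorem 2. With probability tending to one, $H^\circ$ has a simple eigenvalue $\lambda$ at distance at least $\tau/2$ from all the others. With $\psi$ its unit eigenvector,
$$\lambda=\theta+o_P(1),\qquad u^*(\psi\psi^*-\Pi_\theta)v=o_P(1). \tag{15}$$

Condition on such a $W^\circ$, and put $z=\lambda+i\eta$. Let $G_l$ be the resolvent at $z$ after $l$ replacements. For some $C_0\ge1$,
$$\|G_0\|_{\rm HS}\le C_0\sqrt n,\qquad\|\eta G_0-i\psi\psi^*\|\le C\eta. \tag{16}$$

**Step 3: the replacements.** We claim that
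$$\|G_\kappa-G_0\|_{\rm HS}=o_P(\sqrt n). \tag{17}$$
The event $\kappa>pn/2$ has probability at most $2\pi_n$, and we discard it.

Step $l$ adds $hU_e\mathsf JU_e^*$, where $e=e_l=(i,j)$ and $h$ is the new entry minus the old one. Given $\kappa$ and the earlier steps, the density of $(e,h)$ with respect to counting measure times Lebesgue measure is at most
$$\frac{Cn^{-\alpha/2}}{pn\,\pi_n}(1+|h|)^{-1-\alpha}. \tag{18}$$
Write $G=G_{l-1}$ and $F=U_e^*GU_e$. Call the step *active* if $\|G\|_{\rm HS}\le2C_0\sqrt n$; this depends only on the earlier steps. Call it *bad* if $|h|(|F_{12}|+|F_{21}|)>1/2$.

At an active step, $\sum_e(|F_{12}|^2+|F_{21}|^2)\le Cn$. Markov's inequality, (18) and $\mathbb E\kappa=pn\pi_n$ show that the expected number of active bad steps is at most $Cn^{1-\alpha/2}$, which tends to zero.

Consider a step that is not bad. Since $G$ is normal, (4) and (5) give
$$\|G_l-G\|_{\rm HS}\le C\,\frac{|h|(1+|h|)}{|d(h)|}\,b_e,\qquad b_e=(1+\|Gs_i\|^2)(1+\|Gt_j\|^2). \tag{19}$$
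At an active step, $\sum_eb_e\le Cn^2$.

Factor $d(h)=(1-h\beta_1)(1-h\beta_2)$, where $\beta_1,\beta_2\in\mathbb C$ do not depend on $h$. The two factors sum to $2+h(F_{12}+F_{21})$, which has modulus at least one. Hence
$$|d(h)|^{-1}\le|1-h\beta_1|^{-1}+|1-h\beta_2|^{-1}.$$

Because $\alpha>3$, we can fix $q\in(0,1)$ with $q>4-\alpha$. The substitution $s=1/h$ gives, uniformly in $\beta\in\mathbb C$,
$$\int\frac{|h|^q(1+|h|)^{q-1-\alpha}}{|1-h\beta|^q}\,dh\le\int\frac{ds}{|s-\beta|^q(1+|s|)^2}\le C.$$
Combine this with (18), (19) and $b_e^q\le b_e$. We obtain
$$\mathbb E\sum_{l\text{ active, not bad}}\|G_l-G_{l-1}\|_{\rm HS}^q\le Cn^{2-\alpha/2}=o(n^{q/2}).$$
Since $q<1$, the sum of $\|G_l-G_{l-1}\|_{\rm HS}$ over active steps is $o_P(\sqrt n)$. When this sum is at most $\sqrt n$, induction shows that every step is active. This proves (17).

**Step 4: conclusion.** Take imaginary parts in (16) and (17). In operator norm,
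$$\eta^2\big((H-\lambda)^2+\eta^2\big)^{-1}=\psi\psi^*+o_P(1).$$
With probability tending to one, $H$ therefore has exactly one eigenvalue within $\eta$ of $\lambda$. Its unit eigenvector $\hat\psi$ satisfies $\|\hat\psi\hat\psi^*-\psi\psi^*\|=o_P(1)$, so this eigenpair also satisfies (15).

In particular, $|\Xi^*\hat\psi|^2=\Xi^*\Pi_\theta\Xi+o_P(1)$, and $\Xi^*\Pi_\theta\Xi\ge c$. By Theorem 1, the other eigenvectors in the window have total squared overlap $o_P(1)$ with $\Xi$. So $\hat\psi$ is the maximizer $\psi_{k_*}$, up to a phase. ∎

## 8. Proof of Theorem 4

We show that a singular vector with positive overlap would allow too many single-entry resonances. The mechanism is related to resonant delocalization [21]. Constants may depend on $\vartheta$ and on the parameters $\beta,R_1$ below. In Step 3 they may also depend on $D_0$.

Let $U$ have columns $(u,0)$ and $(0,v)$, so that $H=\mathcal W+\vartheta U\mathsf JU^*$. Fix $\beta>0$. We must show that, with probability tending to one, no unit eigenvector $\psi$ of $H$ has $\|U^*\psi\|\ge\beta$.

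The eigenvalue of such a vector satisfies $|\lambda|\le\|HU\|/\beta$, and $\mathbb E\|HU\|_{\rm HS}^2=O(1)$. It is therefore enough to consider $|\lambda|\le R_1$ for each fixed $R_1$.

**Step 1: a grid.** Put $\eta=n^{-1/2}$ and $\mathcal X=\eta\mathbb Z\cap[-R_1-1,R_1+1]$. For $x\in\mathcal X$ and $z=x+i\eta$, define
$$G=(\mathcal W-z)^{-1},\qquad g=\frac{\operatorname{tr}G}{2n},\qquad D(x)=\eta^{-1}\min_\pm|1\pm\vartheta g|.$$
These depend only on $W$. Since $W$ is square, each diagonal block of $G$ has trace $ng$. We claim that
$$\|G\|_{\rm HS}^2\le CnD(x),\qquad\sum_{x\in\mathcal X}D(x)^{-2}\le C. \tag{20}$$

The first bound follows from $\|G\|_{\rm HS}^2=2n\operatorname{Im}g/\eta$ and $\eta D\ge\vartheta\operatorname{Im}g$.

For the second, write $(1\pm\vartheta g)^{-1}=1\mp\vartheta g_\pm$, where $g_\pm=(g^{-1}\pm\vartheta)^{-1}$. As functions of $z$, the $g_\pm$ are Stieltjes transforms of probability measures $\mu_\pm$. By Jensen's inequality,
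$$\sum_{x\in\mathcal X}\eta^2|g_\pm(x+i\eta)|^2\le\int\sum_{x\in\eta\mathbb Z}\frac{\eta^2}{(t-x)^2+\eta^2}\,\mu_\pm(dt)\le C.$$
Since also $\eta^2|\mathcal X|\le C$, this proves (20).

**Step 2: a large overlap forces $D$ to be bounded somewhere.** Suppose $\|U^*\psi\|\ge\beta$, and choose $x\in\mathcal X$ with $|x-\lambda|\le\eta$. Taking imaginary parts shows that
$$\|U^*(H-z)^{-1}U\|\ge\beta^2/(2\eta).$$
Put $F=U^*GU$. By (5), the smallest singular value of $I+\vartheta F\mathsf J$ is at most $C\eta$ for large $n$. The smallest singular value of $I+\vartheta g\mathsf J$ is $\eta D(x)$. Therefore
$$\eta D(x)\le C\eta+\vartheta\|F-gI\|. \tag{21}$$

The standard moment bounds for quadratic and bilinear forms on the sphere, together with (20), give
$$\mathbb E\big[\|F-gI\|^6\mid W\big]\le C(\|G\|_{\rm HS}/n)^6\le C\eta^6D(x)^3.$$
Let $D_0$ be large. If $D(x)>D_0$, then (21) has conditional probability at most $CD(x)^{-3}$. By (20), these probabilities sum to at most $C/D_0$. It remains to prove that, for each fixed $D_0$,
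$$\mathbb P\Big(\min_{x\in\mathcal X}D(x)\le D_0\Big)\to0. \tag{22}$$

**Step 3: counting resonances.** For $e=(i,j)$, define
$$Y_e(W)=\sum_{x\in\mathcal X}1\{D(x)\le D_0+2\vartheta\}\,|G_{i,n+j}(x+i\eta)|^2.$$
By (20), only boundedly many $x$ contribute, and each has $\|G\|_{\rm HS}^2\le Cn$. So for every $W$,
$$\sum_eY_e(W)\le Cn. \tag{23}$$

Let $\mathcal E$ be the event that $\min_xD(x)\le D_0$ and that at most $n^{7/4}$ entries of $W$ exceed $n^{-1/4}$ in modulus. By Markov's inequality, the second condition fails with probability at most $n^{-1/4}$.

Fix $W\in\mathcal E$ and a point $x$ with $D(x)\le D_0$. Then $\|G\|_{\rm HS}^2\le Cn$, and $g=\varsigma/\vartheta+O(\eta)$ for a sign $\varsigma$. In each diagonal block, the numbers $\varsigma\operatorname{Re}G_{kk}$ have mean $1/\vartheta+o(1)$ and bounded mean square. By Cauchy–Schwarz and Markov's inequality, at least $cn$ indices in each block satisfy
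$$\varsigma\operatorname{Re}G_{kk}\ge\frac1{2\vartheta},\qquad\|G\mathbf e_k\|\le C. \tag{24}$$
Only $O(n^{3/2})$ entries of $G$ exceed $n^{-1/4}$ in modulus. Hence there are at least $cn^2$ positions $e=(i,j)$ such that (24) holds for $k=i$ and $k=n+j$, and $|w_e|,|G_{i,n+j}|\le n^{-1/4}$.

Fix such a position, and now let $F=U_e^*GU_e$. The matrix $G$ is complex symmetric, and $\operatorname{Im}G=\eta G^*G$. By (24), all entries of $F$ have imaginary part $O(\eta)$. Define
$$h_*=\Big(\sqrt{\operatorname{Re}F_{11}\operatorname{Re}F_{22}}-\operatorname{Re}F_{12}\Big)^{-1}\in[c,C].$$
This is a root of $d(h)$ when $F$ is replaced by its real part. So for $|h-h_*|\le\eta$,
$$|d(h)|\le C\eta,\qquad|1+hF_{21}|\ge1/2.$$

Let $W^{e,t}$ be $W$ with entry $e$ replaced by $t$, and take $t=w_e+h$. The upper left entry of (5) reads $1-h\widetilde F_{12}=(1+hF_{21})/d(h)$. Thus the new resolvent satisfies
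$$|\widetilde G_{i,n+j}|\ge c/\eta.$$
The change in the resolvent has rank at most two and norm at most $2/\eta$. It moves $g$ by at most $2/(n\eta)=2\eta$, and hence moves $D(x)$ by at most $2\vartheta$. Therefore $Y_e(W^{e,t})\ge c\eta^{-2}$ for all $t$ in an interval of length $2\eta$. This interval lies in a fixed compact set $[c,C]\subset(0,\infty)$.

On $[c,C]$, the density of $w_e$ is $\sqrt n\rho(\sqrt nt)$. By hypothesis it is at least $\Omega_nn^{-3/2}$, for some $\Omega_n\to\infty$. Integrating over one entry at a time gives
$$\sum_e\mathbb EY_e(W)\ \ge\ \Omega_nn^{-3/2}\,\mathbb E\sum_e\int_c^CY_e(W^{e,t})\,dt\ \ge\ c\,\Omega_nn^{-3/2}\,n^2\eta^{-1}\,\mathbb P(\mathcal E).$$
The right side equals $c\,\Omega_n\,n\,\mathbb P(\mathcal E)$. Comparison with (23) yields $\mathbb P(\mathcal E)\le C/\Omega_n\to0$. This proves (22) and the theorem. ∎

## References

1. X. Liu, Y. Liu, G. Pan, L. Zhang, Z. Zhang. Asymptotic limits of spiked eigenvalues and eigenvectors of signal-plus-noise matrices with weak signals and heteroskedastic noise. arXiv:2310.13939.
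2. F. Benaych-Georges, R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.*, 2012.
3. Z. Bao, X. Ding, K. Wang. Singular vector and singular subspace distribution for the matrix denoising model. *Ann. Statist.*, 2021.
4. Z. Lin, G. Pan, P. Zhao, J. Zhou. Asymptotic distribution of spiked eigenvalues in the large signal-plus-noise model. arXiv:2401.11672.
5. Y. Shmalo. Mesoscopic rectangular spikes under subspace local laws: outlier values and singular subspaces. arXiv:2608.19594.
6. J. Huang. Mesoscopic perturbations of large random matrices. *Random Matrices Theory Appl.*, 2018.
7. W. Hachem, P. Loubaton, J. Najim, P. Vallet. On bilinear forms based on the resolvent of large random matrices. *Ann. Inst. H. Poincaré Probab. Statist.*, 2013.
8. M. Capitaine. Exact separation phenomenon for the eigenvalues of large information-plus-noise type matrices, arXiv:1301.3940; Limiting eigenvectors of outliers for spiked information-plus-noise type matrices, arXiv:1701.08069.
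9. Z. Bai, J. Hu, J. W. Silverstein, H. Zhou. Exact separation of eigenvalues of large dimensional noncentral sample covariance matrices. arXiv:2308.03481.
10. X. Ding, F. Yang. Spiked separable covariance matrices and principal components, arXiv:1905.13060. Z. Wang, B. Qin. Local law and outlier eigenvalues of spiked separable covariance matrices, arXiv:2608.29872.
11. A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.*, 2023.
12. T. Brailovskaya, R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.*, 2024. arXiv:2201.05142.
13. G. Biroli, J.-P. Bouchaud, M. Potters. On the top eigenvalue of heavy-tailed random matrices. arXiv:cond-mat/0609070.
14. S. Diaconu. Finite rank perturbations of heavy-tailed Wigner matrices. arXiv:2208.02756.
15. G. Biroli, M. Tarzia. The Lévy–Rosenzweig–Porter random matrix ensemble. arXiv:2012.12841.
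16. J. W. Helton, R. Rashidi Far, R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. *Int. Math. Res. Not.*, 2007.
17. U. Haagerup, S. Thorbjørnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group. *Ann. of Math.*, 2005.
18. J. Alt, L. Erdős, T. Krüger, D. Schröder. Correlated random matrices: band rigidity and edge universality. *Ann. Probab.*, 2020.
19. F. Lehner. Computing norms of free operators with matrix coefficients. *Amer. J. Math.*, 1999.
20. M. Aizenman, S. Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. *Comm. Math. Phys.*, 1993.
21. M. Aizenman, S. Warzel. Resonant delocalization for random Schrödinger operators on tree graphs. *J. Eur. Math. Soc.*, 2013.
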